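\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\begin{document}
\title[Majorana algebras of infinite dimension]{Finitely generated Majorana algebras of infinite dimension}
\author{Claude}
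\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana algebras are the real axial algebras whose axioms are modelled on the Griess algebra. They obey the Monster fusion rules, carry a positive definite Frobenius form, and satisfy Norton's inequality. Two axes in such an algebra generate a subalgebra of dimension at most $8$.

We show that six axes can generate a simple Majorana algebra of infinite dimension, or of any finite dimension greater than $30$, with a Miyamoto group of order $16$. Infinite dimension remains possible when the $2A$ axiom is imposed, and the growth can be exponential. The same construction gives a simple $17$-dimensional primitive axial algebra of Monster type $(\frac14,\frac1{32})$ with no Frobenius form. This disproves a conjecture of Franchi, Mainardis and Shpectorov.
\end{abstract}
\maketitle

\section{Introduction}

In their study of axial algebras of Jordan type half, Hall, Segev and Shpectorov asked whether finitely many axes always generate an algebra of finite dimension \cite[Problem 1(ii)]{HSS1}. Positive answers for three and four axes are given in \cite{GSt,DRS}. In the sequel \cite{HSS2} they proved that every primitive axial algebra of Jordan type has a Frobenius form.

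Finite dimensionality and the existence of a form are also basic questions for the algebras from which the subject grew: Ivanov's Majorana algebras \cite{Iv} and, more generally, the algebras of Monster type $(\frac14,\frac1{32})$. We answer both questions for these algebras, in the negative. The Jordan algebra of symmetric matrices, which is of Jordan type half, is the core of all our examples.

Throughout, the ground field has characteristic zero. It is $\rr$ except in Theorem D.

\subsection{The definition of a Majorana algebra}\hfill
\medskip

Let $A$ be a commutative algebra over $\ff$. For $a\in A$ write $A_\alpha=A_\alpha(a)$ for the $\alpha$-eigenspace of $\ad_a\colon u\mapsto au$. We call a nonzero idempotent $a$ an \emph{axis} if
\begin{enumerate}
\item $A=A_1\oplus A_0\oplus A_{1/4}\oplus A_{1/32}$ and $A_1=\ff a$;
\item the linear map $\tau(a)$ which fixes $A_1\oplus A_0\oplus A_{1/4}$ and negates $A_{1/32}$ is an automorphism of $A$;
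\item $A_0A_0\subseteq A_0$, $A_0A_{1/4}\subseteq A_{1/4}$ and $A_{1/4}A_{1/4}\subseteq A_1\oplus A_0$.
\end{enumerate}
An algebra generated by axes is a \emph{primitive axial algebra of Monster type $(\frac14,\frac1{32})$}. The \emph{Miyamoto involutions} $\tau(a)$ of the generators generate the \emph{Miyamoto group}. The union of the orbits of the generators under this group is the \emph{closure} of the generating set. A \emph{Frobenius form} is a nonzero bilinear form with $(uv,w)=(u,vw)$ for all $u,v,w\in A$.

A \emph{Majorana algebra} is a real algebra generated by axes, together with a positive definite symmetric Frobenius form for which the generators have equal length and \emph{Norton's inequality}
\[
(uu,vv)\ge (uv,uv)\qquad (u,v\in A)
\]
holds. Up to scaling the form, these are the axioms M1--M7 of \cite{Iv,IPSS}.

By the Norton--Sakuma theorem \cite{Sa,IPSS}, two distinct axes $a,b$ of a Majorana algebra generate one of eight algebras, each of dimension at most $8$. The types $2B$, $4A$ and $2A$ occur precisely when $(a,b)/(a,a)$ equals $0$, $\frac1{32}$ and $\frac18$, respectively. The following \emph{$2A$ axiom} is often imposed on the closure $\calx$ of the generating set. If $a,b\in\calx$ generate an algebra of type $2A$, then its third axis $c$ lies in $\calx$ and $\tau(a)\tau(b)=\tau(c)$; conversely, every such relation between Miyamoto involutions of $\calx$ arises in this way.

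\subsection{Main results}

\subsubsection{Results concerning dimension}\hfill
\medskip

Majorana algebras are usually constructed by fixing a finite Miyamoto group and the types of all pairs of axes, and adjoining products until the span closes up \cite{Se,PW,MS1}. Whybrow \cite{Wh} found a one-parameter family of dimension $12$, so these data need not determine the algebra. The Highwater algebra \cite{FMS,Ya} is finitely generated and of infinite dimension, but it has Monster type $(2,\frac12)$ and a form of rank one. As far as we know, all finitely generated Majorana algebras in the literature have finite dimension.

\begin{thmA}
Let $d\in\{1,2,\dots,\infty\}$. There are uncountably many pairwise nonisomorphic simple unital Majorana algebras of dimension $30+d$ generated by six axes. In each of them the closure of the generating set consists of $12$ axes, with a Gram matrix independent of $d$, and the Miyamoto group is elementary abelian of order $16$.
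\end{thmA}

So finitely many axes need not generate a Majorana algebra of finite dimension, and the algebras that do have finite dimension admit no bound in terms of the number of generators. The algebras of Theorem A violate the $2A$ axiom, but that is not the reason for their size.

\begin{thmB}
There is a simple Majorana algebra of infinite dimension, generated by nine axes, which satisfies the $2A$ axiom. The closure of the generating set consists of $30$ axes, any two of which generate an algebra of type $2B$ or $4A$.
\end{thmB}

Such an algebra does not embed in the Griess algebra of any vertex operator algebra. With eight generators we can also control the growth.

\begin{thmC}
Among the simple Majorana algebras generated by eight axes there are
\begin{enumerate}
\item one of Gelfand--Kirillov dimension $\gamma$, for every real $\gamma$ with $1\le\gamma\le2$;
\item one of exponential growth, all of whose polynomial identities follow from commutativity.
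\end{enumerate}
\end{thmC}

Part (1) answers Kaygorodov's question \cite[\S3.4]{GS} whether an axial algebra can have Gelfand--Kirillov dimension strictly between $1$ and $2$.

\subsubsection{Results concerning Frobenius forms}\hfill
\medskip

Franchi, Mainardis and Shpectorov conjectured that every primitive axial algebra of Monster type has a Frobenius form; see the survey \cite{MS2} and the recent discussion in \cite{Ro}.

\begin{thmD}
Over every field of characteristic zero there is a simple unital primitive axial algebra of Monster type $(\frac14,\frac1{32})$, of dimension $17$ and generated by four axes, which has no Frobenius form.
\end{thmD}

For the proofs we glue several Griess algebras of lattice vertex operator algebras along their common Jordan subalgebra. We then adjoin new vectors, together with products that the fusion rules of the generators cannot detect. The lattice algebras and their axes are classical \cite{FLM,DLMN}. Adjustable structure constants between common eigenspaces also occur in the code algebras of \cite{CMR}.

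The main difficulty is Norton's inequality. It is an equality on many pairs of vectors, so it does not survive an arbitrary small change of the product. We find a geometric condition under which all these equalities persist, and deduce the inequality from it (Theorem \ref{thm norton}).

\subsection{Some open problems}

\begin{prob}
Is every Majorana algebra generated by at most five axes finite dimensional?
\end{prob}

\begin{prob}
In Jordan type, distinct axes with the same nontrivial Miyamoto involution occur only in components of Clifford type \cite[Theorems A and B]{HSS1}. All our examples contain such pairs. Do Theorems A and D have analogues in which $a\mapsto\tau(a)$ is injective on the closure of the generating set, or in which the Miyamoto group is simple?
\end{prob}

\tableofcontents

\section{Notation and some definitions}

\begin{notation}[Points and the algebra $J$]
Let $E$ be a Euclidean space of finite dimension, with inner product $\lan\ ,\ \ran$. The \emph{norm} of $\nu\in E$ is $\lan\nu,\nu\ran$.
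\begin{enumerate}
\item $J$ is the Jordan algebra of symmetric operators on $E$, with product $\half(PQ+QP)$ and form $(P,Q)=\tr(PQ)$.
\item A \emph{point} is a pair $\pm\nu$ of vectors of norm $4$; we denote it by $\nu$. The orthogonal projection onto $\rr\nu$ is $p_\nu\in J$. Thus
\[
(P,p_\nu)=\tfrac14\lan P\nu,\nu\ran\quad\text{and}\quad (p_\mu,p_\nu)=\tfrac1{16}\lan\mu,\nu\ran^2 .
\]
\item Three points are \emph{collinear} if, for some choice of signs, their sum is zero. Any two of them then have inner product $\pm2$ and determine the third.
\end{enumerate}
\end{notation}

\begin{notation}[The Norton form]
Let $A$ have a positive definite symmetric Frobenius form. For $\omega=\sum u_i\wedge v_i\in\ext A$ put $D_\omega=\sum[\ad_{u_i},\ad_{v_i}]$. Define a symmetric bilinear form $N$ on $\ext A$ by
\begin{equation}\label{eq N}
N(u\wedge v,u'\wedge v')=(uu',vv')-(uv',vu')=-(D_{u\wedge v}\,u',v').
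\end{equation}
Then $\omega$ lies in the radical of $N$ if and only if $D_\omega=0$. If $N$ is positive semidefinite, Norton's inequality holds. We also give $\ext A$ the inner product induced from $A$, with length $\|\omega\|$.
\end{notation}

\begin{Def}[Blocks]\label{def block}
Let $L\subset E$ be an even lattice with no vectors of norm $2$. It need not span $E$. Let $\Lambda(L)$ be the set of points in $L$. Fix a bimultiplicative map $\varepsilon\colon L\times L\to\{\pm1\}$ with $\varepsilon(\alpha,\alpha)=(-1)^{\lan\alpha,\alpha\ran/2}$. The \emph{block} $B(L)$ is the orthogonal sum of $J$ and of unit vectors $x_\nu=x_{-\nu}$, $\nu\in\Lambda(L)$. It is the commutative algebra containing $J$ as a subalgebra in which
\[
Px_\nu=(P,p_\nu)x_\nu,\qquad x_\nu x_\nu=p_\nu,\qquad
x_\nu x_\rho=\tfrac14\varepsilon(\nu,\rho)x_{\nu+\rho}\ \text{ if }\lan\nu,\rho\ran=-2,
\]
and $x_\nu x_\rho=0$ if $|\lan\nu,\rho\ran|\le1$. For $\lambda\in\Lambda(L)$ put
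\[
a_\lambda^\pm=\half(p_\lambda\pm x_\lambda).
\]
If $M\cong\sqrt2E_8$ is a sublattice on which $\varepsilon$ is trivial, and $p_M$ is the orthogonal projection onto $\rr M$, put
\[
e_M=\tfrac1{16}\Big(p_M+\sum_{\nu\in\Lambda(M)}x_\nu\Big).
\]
All these elements have norm $\half$.
\end{Def}

\section{Preliminaries}

\subsection{Details about the blocks}

\begin{prop}\label{prop block}
The form on $B=B(L)$ is a Frobenius form. Furthermore,
\begin{enumerate}
\item $a_\lambda^\pm$ and $e_M$ are axes of $B$;
\item $B_{1/32}(a_\lambda^\pm)$ is spanned by the $x_\rho$ with $\lan\lambda,\rho\ran$ odd;
\item $N$ is positive semidefinite on $\ext B$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $L$ to a lattice $\hat L$ spanning $E$ by adding, as an orthogonal summand, an even lattice of minimum norm at least $6$. We use the following known facts.

The vertex operator algebra $V_{\hat L}^+$ has a real form $V$ with $V_0=\rr\mathbf 1$, $V_1=0$ and a positive definite invariant form $(\ |\ )$; see \cite{DL}. The space $V_2$, with product $\half u_{(1)}v$ and form $2(u|v)$, is $B$; here the identity of $J$ is the conformal vector and $x_\nu=\half(e^\nu+e^{-\nu})$; see \cite[\S8.9]{FLM}. The elements $a^\pm_\lambda$ and $e_M$ are Virasoro vectors of central charge $\half$; see \cite{DLMN}. Every such vector is an axis of $V_2$; see \cite{Mi,Sa} and \cite[Chapter 8]{Iv}. This gives the first assertion and (1).
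\medskip

\noindent(2):\quad Let $a=a^\pm_\lambda$. It has eigenvalues $1,0$ on the span of $p_\lambda,x_\lambda$, and eigenvalues $0,\frac14$ on the orthogonal complement of $p_\lambda$ in $J$. If $\lan\lambda,\rho\ran=-2$, it has eigenvalues $0,\frac14$ on the span of $x_\rho,x_{\lambda+\rho}$. On every other $x_\rho$ it acts as $\frac1{32}\lan\lambda,\rho\ran^2$.
\medskip

\noindent(3):\quad This is the polarized form of Miyamoto's proof of Norton's inequality \cite{Mi}. Let $a,b,c,d\in V_2$, and for the moment write $ab=a_{(1)}b$. Since $V_1=0$, the adjoint of $a_{(0)}$ is $a_{(2)}$, and $a_{(2)}V_2=0$. The commutator formula then gives $[a_{(2)},c_{(0)}]=[a_{(1)},c_{(1)}]+(ac)_{(1)}$. Hence
\[
(a_{(0)}b\,|\,c_{(0)}d)=(b\,|\,[a_{(2)},c_{(0)}]d)=(ab|cd)+(ac|bd)-(ad|bc).
\]
It follows that
\[
(a_{(0)}b-b_{(0)}a\,|\,c_{(0)}d-d_{(0)}c)=4\big((ac|bd)-(ad|bc)\big).
\]
So $N$ is a positive multiple of the pull-back of the form on $V_3$.
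\end{proof}

\subsection{Some general facts}

\begin{lemma}\label{lem criterion}
Let $A$ have a positive definite symmetric Frobenius form. Let $a$ be an idempotent with $A=\rr a\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a)$. Then $a$ is an axis if and only if $(uv,w)=0$ for all eigenvectors $u,v,w$ such that either
\begin{enumerate}
\item[(i)] an odd number of them have eigenvalue $\frac1{32}$, or
\item[(ii)] none has eigenvalue $\frac1{32}$ and an odd number have eigenvalue $\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenspaces are mutually orthogonal. So the condition in case (i) says that $\tau(a)$ is an automorphism. Given this, the condition in case (ii) says that $A_0A_{1/4}\subseteq A_{1/4}$ and that $A_0A_0$ and $A_{1/4}A_{1/4}$ lie in $\rr a\oplus A_0$. Finally $(a,uv)=(au,v)=0$ for $u,v\in A_0$.
\end{proof}

\begin{lemma}\label{lem simple}
Let $A$ be a Majorana algebra. Join two generators if they are not orthogonal, and assume that the resulting graph is connected. Then $A$ is simple, and its Frobenius form is unique up to a scalar.
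\end{lemma}

\begin{proof}
This is standard; compare \cite{KMS}. An ideal $I$ is invariant under the projection onto $A_1(a)$ for each generator $a$. So $a\in I$ or $a\perp I$. By connectedness, $I$ contains all generators or is orthogonal to all of them. In the second case the ideal $I^\perp$ is $A$, so $I=0$.

Now let $\beta$ be a bilinear form which associates with the product, with $\beta(a,a)=0$. Then $\beta(a,A)=0$. The radical of $\beta$ is an ideal, so $\beta=0$. This proves uniqueness.
\end{proof}

\begin{lemma}\label{lem jordan}
Let the points $\lambda_1,\dots,\lambda_n$ form a basis of $E$, with connected graph of non-orthogonality. Then the $p_{\lambda_j}$ generate $J$.
\end{lemma}

\begin{proof}
The operators $P_{ij}=\lambda_i\lambda_j^T+\lambda_j\lambda_i^T$ span $J$. If $j$ and $k$ are adjacent, then $P_{jk}$ is a multiple of the Jordan product of $p_{\lambda_j}$ and $p_{\lambda_k}$. Also, the Jordan product of $P_{ij}$ and $p_{\lambda_k}$ is $\frac18(\lan\lambda_j,\lambda_k\ran P_{ik}+\lan\lambda_i,\lambda_k\ran P_{jk})$. Now use induction on the distance from $i$ to $k$.
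\end{proof}

Note also that $\tau(a)$ is a polynomial in $\ad_a$. Hence the subalgebra generated by a set of axes contains the closure of that set.

\section{Configurations and their algebras}\label{sect config}

Here we define the algebras used in the rest of the paper and identify some of their axes.

\begin{Def}\label{def config}
A \emph{configuration} in $E$ consists of lattices $L_1,\dots,L_r$ as in Definition \ref{def block}, with $r\ge1$ and point sets $\Lambda_i=\Lambda(L_i)$; a finite set $\Lambda_0$ of \emph{free} points; and a set of collinear triples in $\Lambda=\Lambda_0\cup\dots\cup\Lambda_r$, called \emph{links}. We require that $\Lambda_0,\dots,\Lambda_r$ be disjoint and that the following hold.
\begin{enumerate}
\item[(C1)] For $i\ge1$, at most one point $\nu_i\in\Lambda_i$ lies on a link. If $\{\nu_i,\mu,\mu'\}$ is a link, then the orthogonal projections of $\mu$ and $\mu'$ to $\rr L_i$ are $\pm\half\nu_i$.
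\item[(C2)] If $\{\sigma,\mu,\mu'\}$ and $\{\sigma,\rho,\rho'\}$ are distinct links, then neither of $\mu,\mu'$ is orthogonal to $\rho$ or to $\rho'$.
\end{enumerate}
A \emph{line} is a link, or a collinear triple contained in some $\Lambda_i$ with $i\ge1$.
\end{Def}

\begin{Def}\label{def algebra}
Fix a configuration. For $\nu\in\Lambda_i$, $i\ge1$, put $W_\nu=\rr x_\nu$. For each free point $\mu$ let $W_\mu$ be the span of a finite or countable orthonormal set.

For each link $\{\lambda,\mu,\nu\}$ choose a trilinear form $t$ on $W_\lambda\times W_\mu\times W_\nu$. We assume that for any two basis vectors in two of the factors, only finitely many basis vectors in the third give a nonzero value. Let $|t|$ be the sum of the absolute values of these forms over all links and all triples of basis vectors.

The commutative algebra $A(t)$ is the orthogonal sum $J\oplus\bigoplus_{\nu\in\Lambda}W_\nu$, with the following product.
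\begin{enumerate}
\item Each $B(L_i)$ is a subalgebra.
\item If $\mu$ is free, then $Py=(P,p_\mu)y$ and $yz=(y,z)p_\mu$ for $P\in J$ and $y,z\in W_\mu$.
\item If $\{\lambda,\mu,\nu\}$ is a link, $y\in W_\lambda$ and $z\in W_\mu$, then $yz\in W_\nu$ is given by $(yz,w)=t(y,z,w)$ for $w\in W_\nu$.
\item $W_\lambda W_\mu=0$ if $\lambda\ne\mu$ and no line contains both.
\end{enumerate}
\end{Def}

The trilinear form $(uv,w)$ is symmetric, so the inner product is a Frobenius form on $A(t)$. The identity of $J$ is the identity of $A(t)$.

\begin{prop}\label{prop axes}
Let $A=A(t)$ and $i\ge1$.
\begin{enumerate}
\item Suppose that $\lambda\in\Lambda_i$ lies on no link and that $\lan\lambda,\mu\ran\in\{0,\pm1\}$ for all $\mu\in\Lambda\smallsetminus\Lambda_i$. Then $a_\lambda^\pm$ is an axis of $A$. Its Miyamoto involution fixes $J$ and acts on each $W_\rho$ as $(-1)^{\lan\lambda,\rho\ran}$.
\item Suppose that $M\subseteq L_i$ is as in Definition \ref{def block} and is orthogonal to all $\mu\in\Lambda\smallsetminus\Lambda_i$. Then $e_M$ is an axis of $A$, and it annihilates $W_\mu$ for all these $\mu$.
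\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be the idempotent in question and $B=B(L_i)$. Call $\mu$, and the vectors of $W_\mu$, \emph{outer} if $\mu\notin\Lambda_i$. If $\nu_i$ exists, it is a sum of two outer points, so in case (2) it is orthogonal to $M$. Thus in both cases $a$ does not involve $x_{\nu_i}$. Hence $a$ acts on an outer space $W_\mu$ as the scalar $(a,p_\mu)$. This is $\frac1{32}\lan\lambda,\mu\ran^2\in\{0,\frac1{32}\}$ in case (1) and $0$ in case (2). So Lemma \ref{lem criterion} applies.

In case (1), the sign change in the statement is an automorphism, because the points of every line have sum zero. By Proposition \ref{prop block}(2), its $(-1)$-eigenspace is $A_{1/32}(a)$. This settles the triples of kind (i) in case (1).

Take any remaining triple $u,v,w$ of kind (i) or (ii). We may assume that each member is outer or lies in $B$. The outer ones then have eigenvalue $0$, so not all three are outer. If none is outer, then $(uv,w)=0$ as $a$ is an axis of $B$. If exactly one is outer, then $(uv,w)=0$ as $B$ is a subalgebra.

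Finally let $v\in W_\mu$ and $w\in W_{\mu'}$ be outer, and let $u\in B$ have eigenvalue $\frac14$ or $\frac1{32}$. The component of $vw$ in $B$ is zero, or a multiple of $p_\mu$, or a multiple of $x_{\nu_i}$ with $\nu_i=\pm\mu\pm\mu'$. Both $\mu$ and $\mu'$ are orthogonal to $\lambda$, respectively to $M$. So $a$ annihilates this component, which is therefore orthogonal to $u$.
\end{proof}

\section{Norton's inequality}

This section is devoted to the following result. It is essential that the constant does not depend on the spaces $W_\mu$.

\begin{thm}\label{thm norton}
For every configuration there is a constant $c>0$ such that, for all choices in Definition \ref{def algebra} with $|t|\le c$, the form $N$ of $A(t)$ is positive semidefinite.
\end{thm}

The algebras $A(t)$ and $A(0)$ have the same underlying Euclidean space $A$. Write $N_0$ for the Norton form of $A(0)$. By a \emph{component} we mean one of the spaces $\bigoplus_{\nu\in\Lambda_i}W_\nu$ with $i\ge1$, or a space $W_\mu$ with $\mu$ free. In $A(0)$, distinct components annihilate each other.

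\begin{lemma}\label{lem radical}
The form $N_0$ is positive semidefinite. Its radical $R$ is spanned by
\begin{enumerate}
\item[(a)] the radicals of the Norton forms of the blocks $B(L_i)$;
\item[(b)] the elements $P\wedge y$ with $y\in W_\mu$, $\mu$ free, $P\in J$ and $P\mu\in\rr\mu$;
\item[(c)] the elements $y\wedge z$, where $y\in W_\mu$ and $z\in W_\nu$ lie in distinct components and $\lan\mu,\nu\ran=0$.
\end{enumerate}
Moreover $\ext A=R\oplus R^\perp$. There is $\delta>0$, depending only on the configuration, such that $N_0(\omega,\omega)\ge\delta\|\omega\|^2$ for all $\omega\in R^\perp$.
\end{lemma}

\begin{proof}
We compute in $A(0)$. The space $\ext A$ is the orthogonal sum of $\ext J$, the spaces $(J\wedge X)\oplus\ext X$ for the components $X$, and the spaces $W_\mu\wedge W_\nu$ with $W_\mu,W_\nu$ in distinct components.

For $y\wedge z$ in a summand of the last kind, $D_{y\wedge z}$ is the operator
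\[
w\mapsto(p_\mu,p_\nu)\big((z,w)y-(y,w)z\big).
\]
So $N_0(y\wedge z,\omega)=(p_\mu,p_\nu)(y\wedge z,\omega)$ for all $\omega$. If $u,v\in J+X$, then $\ad_u$ and $\ad_v$ act as scalars on each $W_\rho$ outside $X$. So $D_{u\wedge v}$ preserves $J+X$ and kills the other components. If $u,v\in J$, it preserves $J$ and kills all components. By \eqref{eq N}, our decomposition is therefore orthogonal for $N_0$ as well.

The summands belonging to the blocks, and $\ext J$, are covered by Proposition \ref{prop block}(3). Let $X=W_\mu$ with $\mu$ free. The map which negates $W_\mu$ and fixes $W_\mu^\perp$ is an automorphism, so $N_0(J\wedge W_\mu,\ext W_\mu)=0$. On $\ext W_\mu$ the form $N_0$ is the inner product. With $m=\half\mu$ we have
\[
N_0(P\wedge y,Q\wedge z)=\big(\lan Pm,Qm\ran-\lan Pm,m\ran\lan Qm,m\ran\big)(y,z).
\]
The first factor is a positive semidefinite form on $J$, with radical $\{P\mid P\mu\in\rr\mu\}$.

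Thus there are finitely many summands. On each, $N_0$ is the tensor product of an inner product with a fixed positive semidefinite form on a space of finite dimension. All assertions follow.
\end{proof}

\begin{lemma}\label{lem persist}
For every $t$, the space $R$ lies in the radical of the Norton form of $A(t)$.
\end{lemma}

\begin{proof}
We show that $D_\omega=0$ in $A(t)$ for the elements $\omega$ listed in Lemma \ref{lem radical}.
\medskip

\noindent(a):\quad Let $\omega=\sum u_j\wedge v_j$ lie in the radical of the Norton form of $B=B(L_i)$. Then $D_\omega$ kills the subalgebra $B$. Let $y\in W_\mu$ with $\mu\notin\Lambda_i$. If no link contains $\nu_i$ and $\mu$, then $B$ acts on $W_\mu$ by scalars and $D_\omega y=0$.

So let $\{\nu_i,\mu,\mu'\}$ be a link, and put $x=x_{\nu_i}$ and $P=p_{\mu'}-p_\mu$. For $u\in B$ we have $uy=(u,p_\mu)y+(u,x)\,xy$, with $xy\in W_{\mu'}$, and similarly on $W_{\mu'}$. Hence
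\begin{equation}\label{eq comm}
D_\omega y=\sum_j\big((u_j,P)(v_j,x)-(v_j,P)(u_j,x)\big)\,xy .
\end{equation}

By (C1) we may write $\mu=\alpha-\half\nu_i$ and $\mu'=\alpha+\half\nu_i$ with $\alpha\perp L_i$. Then $P=\frac14(\alpha\nu_i^T+\nu_i\alpha^T)$. So $Px_\rho=0$ for all $\rho\in\Lambda_i$, and the Jordan product of $P$ and $p_{\nu_i}$ is $\half P$. For $u,v\in B$ it follows that $uP\in J$, while the component of $vx$ in $J$ is $(v,x)p_{\nu_i}$. Therefore
\[
(uP,vx)=(v,x)(uP,p_{\nu_i})=\half(u,P)(v,x).
\]
The coefficient of $xy$ in \eqref{eq comm} is thus $2N(\omega,P\wedge x)$, computed in $B$. This is zero.
\medskip

\noindent(b):\quad Let $P\mu=\kappa\mu$. The operator $\ad_P$ does not depend on $t$, and it commutes with $\ad_y$ when $t=0$. The part of $\ad_y$ which depends on $t$ maps $W_\nu$ to $W_{\mu+\nu}$, for the links $\{\mu,\nu,\mu+\nu\}$. Here $\lan\mu,\nu\ran=-2$, so
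\[
\lan P(\mu+\nu),\mu+\nu\ran=4\kappa-4\kappa+\lan P\nu,\nu\ran .
\]
Hence $P$ acts on $W_\nu$ and on $W_{\mu+\nu}$ by the same scalar, and $[\ad_P,\ad_y]=0$.
\medskip

\noindent(c):\quad By symmetry it suffices to show that $y(zw)=0$ for $w\in J$ and for $w\in W_\rho$, $\rho\in\Lambda$. As $\mu\perp\nu$, we have $yW_\nu=0$ and $yp_\nu=0$. So if $y(zw)\ne0$, there is a line $\{\nu,\rho,\sigma\}$ with $yW_\sigma\ne0$. This line does not contain $\mu$, so a second line contains $\mu$ and $\sigma$.

Since $W_\mu$ and $W_\nu$ lie in distinct components, at least one of the two lines is a link. If both are links, (C2) contradicts $\mu\perp\nu$. Otherwise one of them lies in some $\Lambda_i$ and $\sigma=\nu_i$. Then (C1) gives $\lan\mu,\nu\ran=\pm1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm norton}]
Complete the given bases of the $W_\nu$, by a fixed orthonormal basis of $J$, to an orthonormal basis $(b_m)$ of $A$. Write $\ad_{b_m}=S_m+T_m$ in $A(t)$, where $S_m$ is the adjoint operator in $A(0)$.

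We have $\|S_m\|=1$ for the basis vectors at free points. So $\|S_m\|\le K$ for all $m$, where $K$ depends only on the configuration. Each value of $t$ on a triple of basis vectors contributes to three of the $T_m$ an operator whose norm is the absolute value of that entry. Hence $\sum_m\|T_m\|\le3|t|$.

Let $\omega=\sum_{i<j}Y_{ij}\,b_i\wedge b_j$, where $Y$ is a skew matrix with finitely many nonzero entries. Then $\|\omega\|^2=\half\tr(Y^TY)$. Expanding \eqref{eq N} in the basis gives
\[
N(\omega,\omega)=\half\sum_m\tr\big(Y^T(S_m+T_m)\,Y\,(S_m+T_m)\big).
\]
Since $|\tr(Y^TSYT)|\le\|S\|\,\|T\|\tr(Y^TY)$, we obtain
\[
|N(\omega,\omega)-N_0(\omega,\omega)|\le(6K|t|+9|t|^2)\|\omega\|^2 .
\]
Choose $c>0$ with $6Kc+9c^2\le\delta$. If $|t|\le c$, then $N$ is positive semidefinite on $R^\perp$ by Lemma \ref{lem radical}. By Lemma \ref{lem persist}, it is positive semidefinite on all of $\ext A$.
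\end{proof}

\section{The algebras of Theorems A, B and C}

\begin{notation}\label{not f}
Let $f_1,\dots,f_6$ be vectors of norm $2$ with Dynkin diagram $A_3+A_3$, numbered as
\[
3-1-5,\qquad 2-4-6 .
\]
Thus adjacent vectors have inner product $-1$ and the other pairs are orthogonal. Put
\[
\nu_i=f_{2i-1}+f_{2i}\quad(i=1,2,3),\qquad \mu=\nu_1+\nu_2,\qquad\mu'=\mu+\nu_3 .
\]
The inner products with the $f_j$ are as follows.
\[
\begin{array}{c|rr|rr|rr}
&f_1&f_2&f_3&f_4&f_5&f_6\\ \hline
\nu_1&2&2&-1&-1&-1&0\\
\nu_2&-1&-1&2&2&0&-1\\
\nu_3&-1&0&0&-1&2&2\\
\mu&1&1&1&1&-1&-1\\
\mu'&0&1&1&0&1&1
\end{array}
\]
In particular, all five vectors are points. In the next two subsections the free points are $\mu,\mu'$, and the links are $\{\nu_1,\nu_2,\mu\}$ and $\{\nu_3,\mu,\mu'\}$. Condition (C2) holds, since $\nu_1$ and $\nu_2$ have inner product $-1$ with $\nu_3$ and $1$ with $\mu'$.

Let $d\in\{1,2,\dots,\infty\}$, and let $s=(s_k)_{0\le k<d}$ be positive numbers whose sum is at most the constant $c$ of the configuration in use. Take orthonormal vectors $w_k$, $0\le k<d$. Those with $k$ even span $W_\mu$, and those with $k$ odd span $W_{\mu'}$. The nonzero values of $t$ on basis vectors are $s_0$ on $\{x_{\nu_1},x_{\nu_2},w_0\}$ and $s_k$ on $\{x_{\nu_3},w_{k-1},w_k\}$ for $k\ge1$. Thus
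\begin{equation}\label{eq chain}
x_{\nu_1}x_{\nu_2}=s_0w_0,\qquad x_{\nu_3}w_k=s_kw_{k-1}+s_{k+1}w_{k+1},
\end{equation}
where terms involving a nonexistent $w_l$ are omitted.
\end{notation}

\subsection{Six axes}\label{sub six}

\begin{proof}[Proof of Theorem A]
Let $g_1,g_2,g_3$ be vectors of norm $2$, orthogonal to each other and to all $f_j$. Put
\[
\lambda_{2i-1}=f_{2i-1}+g_i,\qquad\lambda_{2i}=f_{2i}-g_i ,
\]
and let $E$ be the $6$-dimensional span of the $\lambda_j$. The vectors $\lambda_{2i-1},\lambda_{2i}$ generate a lattice $L_i\cong\sqrt2A_2$, on which we take $\varepsilon$ trivial. Its points are $\lambda_{2i-1}$, $\lambda_{2i}$ and their sum $\nu_i$.

The table in Notation \ref{not f} remains valid with $\lambda_j$ in place of $f_j$. A vector of $E$ projects to $\pm\half\nu_i$ in $\rr L_i$ exactly when its inner products with $\lambda_{2i-1},\lambda_{2i}$ are both $1$ or both $-1$. So the table gives (C1). Together with the diagram, it also shows that each $\lambda_j$ satisfies the hypothesis of Proposition \ref{prop axes}(1).

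Denote the algebra $A(t)$ by $A_s$. It has dimension $21+9+d$. The $a_j^\pm=a_{\lambda_j}^\pm$ are axes, and Norton's inequality holds by Theorem \ref{thm norton}.

The involution $\tau(a_k^\pm)$ interchanges $a_j^+$ and $a_j^-$ if $j,k$ are adjacent in the diagram, and otherwise fixes both. So the closure of $\{a_1^+,\dots,a_6^+\}$ consists of the twelve $a_j^\pm$. Their Gram matrix does not depend on $s$. The subalgebra they generate contains all $p_{\lambda_j}$ and $x_{\lambda_j}$. Hence it contains $J$, by Lemma \ref{lem jordan}, and $x_{\nu_i}=4x_{\lambda_{2i-1}}x_{\lambda_{2i}}$. By \eqref{eq chain} it contains every $w_k$.

Thus $A_s$ is a Majorana algebra generated by six axes, and it is simple by Lemma \ref{lem simple}. Its Miyamoto group is elementary abelian. Its rank is that of the adjacency matrix of the diagram modulo $2$, namely $4$.

It remains to count isomorphism types. An isomorphism $A_{s'}\to A_s$ is an isometry, by Lemma \ref{lem simple} and because both identity elements have norm $6$. By \eqref{eq chain}, the sequence $s'$ can be recovered from the images of the six generators. So it suffices to show that $A_s$ has only countably many axes of norm $\half$.

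Let $a\neq b$ be two such axes, and put $\varphi=2(a,b)<1$. Decomposing $b$ into eigenvectors of $\ad_a$ gives
\[
\varphi=2(ab,b)\le\varphi^2+\tfrac14(1-\varphi^2),
\]
so $\varphi\le\frac13$. These axes therefore form a uniformly discrete subset of a separable metric space, and such a set is countable.
\end{proof}

\subsection{Nine axes and the $2A$ axiom}

\begin{proof}[Proof of Theorem B]
We keep Notation \ref{not f}, with $d=\infty$, and change the blocks.
\medskip

\noindent\emph{The lattices.} For each $i\in\{1,2,3\}$ take eight new vectors $g_1,\dots,g_8$ of norm $2$. These $24$ vectors are to be orthogonal to each other and to all $f_j$, and together with the $f_j$ they span $E$.

Fix $i$, and write $f=f_{2i-1}$, $f'=f_{2i}$ and $h=\half\sum g_k$. Let $H\cong\sqrt2D_{10}$ consist of the integral combinations of $f,f',g_1,\dots,g_8$ with even coefficient sum, and put $L_i=H\cup(h+H)$. This is an even lattice of minimum norm $4$. Its vectors orthogonal to $f$ and $f'$ form a lattice $M_i\cong\sqrt2E_8$. The points of $L_i$ are the $90$ points of $H$ and the $64$ points of $M_i$ with half-integral coefficients.

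Let $n(\alpha)$ be $0$ for $\alpha\in H$ and $1$ otherwise, and let $F(\alpha)$ be the sum of the coefficients of $f$ and $f'$ in $\alpha$. Then $\half\lan\alpha,\alpha\ran\equiv n(\alpha)F(\alpha)\pmod2$. So we may take $\varepsilon(\alpha,\beta)=(-1)^{n(\alpha)F(\beta)}$, which is trivial on $H$ and on $M_i$. Put
\begin{gather*}
\lambda_{2i-1}=f+g_1,\qquad\lambda_{2i-1}^*=f-g_1,\\
\lambda_{2i}=f'+g_2,\qquad\lambda_{2i}^*=f'-g_2,\qquad e_i=e_{M_i}.
\end{gather*}

Condition (C1) follows from the table. Each $f_j$ is adjacent to at most one member of each pair $\{f_{2i-1},f_{2i}\}$. With the table, this shows that Proposition \ref{prop axes}(1) applies to all $\lambda_j$ and $\lambda_j^*$. Proposition \ref{prop axes}(2) applies to each $M_i$. Let $A$ be the subalgebra of $A(t)$ generated by the nine axes $a_{\lambda_j}^+$ and $e_i$. By Theorem \ref{thm norton} it is a Majorana algebra.
\medskip

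\noindent\emph{The closure.} The four axes $a_{\lambda_j}^\pm$, $a_{\lambda_j^*}^\pm$ have the same Miyamoto involution $\tau_j$. It interchanges the superscripts $\pm$ on the four axes of index $k$ if $k$ is adjacent to $j$, and otherwise fixes them. It fixes $e_i$ unless $j\in\{2i-1,2i\}$. In that case it sends $e_i$ to the axis $e_i'$ obtained by negating the $64$ half-integral terms. We have $(e_i,e_i')=(8+56-64)/256=0$. As $\ad_{e_i}$ has no negative eigenvalues and $(e_ie_i',e_i')=(e_i,e_i')$, it follows that $e_ie_i'=0$.

In the block $B(L_i)$,
\[
e_i\,x_{f\pm g_k}=\tfrac1{32}x_{f\pm g_k}+\tfrac1{64}\sum_{l\ne k}(x_{f+g_l}+x_{f-g_l}),
\]
and likewise for $f'$. So the differences $x_{f+g_k}-x_{f-g_k}$ have eigenvalue $\frac1{32}$. On the span of the sums $x_{f+g_k}+x_{f-g_k}$ the eigenvalues are $\frac14$ and $0$. Hence, for $j\in\{2i-1,2i\}$, the involution $\tau(e_i)$ interchanges $x_{\lambda_j}$ and $x_{\lambda_j^*}$, and therefore also their squares. It fixes $e_i'$ and the axes chosen in the other blocks, since $e_i$ annihilates them.

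Consequently the closure $\calx$ of the generating set consists of the $30$ axes $a_{\lambda_j}^\pm$, $a_{\lambda_j^*}^\pm$, $e_i$, $e_i'$. Two distinct members have in  ner product $\frac1{64}$ in two cases: when they have adjacent indices $j,k$, and when one is $e_i$ or $e_i'$ and the other has index $2i-1$ or $2i$. In all other cases they are orthogonal. So all pairs have type $4A$ or $2B$, and $A$ is simple by Lemma \ref{lem simple}.

Conjugation by $\tau(e_i)$ fixes every $\tau_j$. Thus the Miyamoto group is abelian and $\tau(e_i')=\tau(e_i)$. We claim that the nine involutions $\tau_j$, $\tau(e_i)$ are independent on $A$. The action on the $p_{\lambda_j}$ shows that a relation involves no $\tau(e_i)$. The action on $x_{\lambda_3}$ and $x_{\lambda_2}$ excludes $\tau_1$ and $\tau_4$. The action on $e_1$ and $e_2$ then excludes $\tau_2$ and $\tau_3$, and the action on $x_{\lambda_1}$ and $x_{\lambda_4}$ excludes $\tau_5$ and $\tau_6$. So no three Miyamoto involutions of $\calx$ have product $1$, and the $2A$ axiom holds.
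\medskip

\noindent\emph{The dimension.} The algebra $A$ contains all $p_{\lambda_j}$ and $x_{\lambda_j}$. The operator $\ad_{p_{\lambda_j}}$ is diagonalizable with finitely many eigenvalues, so the projection onto its $\frac14$-eigenspace preserves $A$. This projection kills $J$, and it keeps exactly those $W_\rho$ with $\lan\lambda_j,\rho\ran=\pm2$.

Applying the projections for $j=2i-1$ and $j=2i$ to $e_i$, we find that $x_{g_1+g_2}+x_{g_1-g_2}\in A$. Multiplying by $x_{f+g_1}$ gives $x_{f-g_2}+x_{f+g_2}\in A$. Multiplying this by $x_{f'+g_2}$ gives
\[
u_i=x_{\nu_i}+x_{f-f'}\in A .
\]
The point $f-f'$ lies on no link. Hence $u_1u_2=x_{\nu_1}x_{\nu_2}$ and $u_3w_k=x_{\nu_3}w_k$. By \eqref{eq chain}, $A$ contains all $w_k$.
\end{proof}

\subsection{Eight axes and growth}\hfill
\medskip

For a generating subspace $U$ of finite dimension containing the identity, let $U^n$ be the span of all products of $n$ elements of $U$. The Gelfand--Kirillov dimension is $\limsup_n\log\dim U^n/\log n$. It does not depend on $U$.

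\begin{proof}[Proof of Theorem C]
Take $f_1,\dots,f_8$ of norm $2$ with diagram $A_4+A_4$, numbered as
\[
3-1-5-7,\qquad2-4-8-6 .
\]
Define $\lambda_j$, $\nu_i$, $L_i$ $(i\le4)$ and $E$ as in \S\ref{sub six}. The free points are $\mu_1=\nu_1+\nu_2$, $\mu_2=\nu_3+\nu_4$ and $\mu_3=\mu_1+\mu_2$. The inner products are
\[
\begin{array}{c|rr|rr|rr|rr}
&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\lambda_5&\lambda_6&\lambda_7&\lambda_8\\ \hline
\nu_1&2&2&-1&-1&-1&0&0&0\\
\nu_2&-1&-1&2&2&0&0&0&-1\\
\nu_3&-1&0&0&0&2&2&-1&-1\\
\nu_4&0&0&0&-1&-1&-1&2&2\\
\mu_1&1&1&1&1&-1&0&0&-1\\
\mu_2&-1&0&0&-1&1&1&1&1\\
\mu_3&0&1&1&0&0&1&1&0
\end{array}
\]
The links are $\{\nu_1,\nu_2,\mu_1\}$, $\{\nu_3,\nu_4,\mu_2\}$ and $\{\mu_1,\mu_2,\mu_3\}$. The table gives (C1), (C2) and the hypothesis of Proposition \ref{prop axes}(1) for every $\lambda_j$.

We define commutative nonassociative \emph{words}, each with a colour in $\{1,2,3\}$. The letters $y_1,y_2$ are words of colours $1,2$. If $u,v$ are words of different colours, then $[uv]=[vu]$ is a word of the third colour. Let $\Omega$ be a set of words which contains $y_1,y_2$ and is closed under taking subwords. The words of colour $i$ in $\Omega$ form the orthonormal basis of $W_{\mu_i}$.

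Give $t$ positive values on the triples $\{x_{\nu_1},x_{\nu_2},y_1\}$, $\{x_{\nu_3},x_{\nu_4},y_2\}$ and $\{u,v,[uv]\}$ with $[uv]\in\Omega$, in such a way that $|t|\le c$. Give it the value zero on all other triples of basis vectors.

Let $A^{(n)}$ be the span in $A=A(t)$ of the blocks and of the words of length at most $n$. Then $A^{(m)}A^{(n)}\subseteq A^{(m+n)}$ for $m,n\ge1$. Let $u,v\in\Omega$ have total length $n$. Modulo $A^{(n-1)}$, the product $uv$ is a positive multiple of $[uv]$ if $[uv]\in\Omega$, and is zero otherwise. By induction, $U=A^{(1)}$ satisfies $U^n=A^{(n)}$.

As in \S\ref{sub six}, the eight axes $a_{\lambda_j}^+$ generate a subalgebra containing the blocks, hence $U$, hence $A$. So $A$ is a simple Majorana algebra. Up to an additive constant, $\dim U^n$ is the number of words in $\Omega$ of length at most $n$.
\medskip

\noindent(1):\quad Put $u_0=y_2$, $u_{i+1}=[[u_iy_1]y_1]$ and $v_0=y_1$, $v_{j+1}=[[v_jy_2]y_2]$. Then $u_i$ has colour $2$ and length $2i+1$, while $v_j$ has colour $1$ and length $2j+1$. Let $\Omega$ consist of all subwords of the words $[u_iv_j]$ with $1\le j\le i^{\gamma-1}$. The number of its words of length at most $n$ lies between two positive multiples of $n^\gamma$.
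\medskip

\noindent(2):\quad Let $\Omega$ be the set of all words. Start from $[y_1y_2]$ and apply, $k$ times, either $w\mapsto[[wy_1]y_1]$ or $w\mapsto[[wy_2]y_2]$. This gives $2^k$ words of colour $3$ and length $2k+2$. Multiplying by a letter gives $2^k$ words of length $2k+3$ in each of the other colours. So the growth is exponential.

In characteristic zero it suffices to consider multilinear identities. Let $\Phi$ be a nonzero multilinear element of degree $n$ in the free commutative algebra, and let $m$ be a monomial occurring in it. Working down from the outermost product, colour the variables so that the two factors of each product in $m$ have different colours. Choose $k\ge1$ with $2^k\ge n$. Substitute for the variables distinct words of these colours, of lengths $2k+2$ or $2k+3$ and of total length $\ell$.

Modulo $A^{(\ell-1)}$, each monomial of $\Phi$ becomes zero or a positive multiple of the corresponding word, and $m$ does not become zero. Distinct monomials give distinct words, because the substituted words are the maximal subwords of length at most $2k+3$. So $\Phi$ is not an identity of $A$.
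\end{proof}

\section{An algebra without a Frobenius form}

\begin{proof}[Proof of Theorem D]
From \S\ref{sub six} keep only $L_1$, $L_2$ and the free point $\mu=\nu_1+\nu_2$, inside the span $E$ of $\lambda_1,\dots,\lambda_4$. Take $W_\mu=\rr x_\mu$ with $x_\mu$ a unit vector, and no links. The resulting algebra has dimension $10+6+1=17$, and the $a_j^\pm$ $(j\le4)$ are axes by Proposition \ref{prop axes}. It has a rational form containing these axes, spanned by the operators $P_{ij}$ of Lemma \ref{lem jordan} and the seven vectors $x_\rho$. So we may regard it as an algebra over any field $\ff$ of characteristic zero.

Define $A$ by changing a single product of basis vectors:
\[
x_{\nu_1}x_{\nu_2}=x_\mu .
\]
In particular, we still have $x_{\nu_1}x_\mu=x_{\nu_2}x_\mu=0$.

Let $a=a_j^\pm$. The operator $\ad_a$ is unchanged. By the table in Notation \ref{not f}, $\tau(a)$ negates $x_\mu$ and exactly one of $x_{\nu_1},x_{\nu_2}$. So $\tau(a)$ is still an automorphism. Moreover, the product of two elements fixed by $\tau(a)$ is unchanged. Hence $a$ is an axis of $A$. As in \S\ref{sub six}, the axes $a_1^+,\dots,a_4^+$ generate $A$.

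Under the operators $\ad_P$, $P\in J$, the space $A$ is the direct sum of the pairwise nonisomorphic simple modules $J$ and $\ff x_\rho$. So a nonzero ideal contains $J$ or some $x_\rho$. In the second case it contains $x_\rho x_\rho=p_\rho$, and hence again $J$. Since $J$ contains the identity, $A$ is simple.

Finally, let $\beta$ be a bilinear form on $A$ with $\beta(uv,w)=\beta(u,vw)$. For $P\in J$ and $v\in A$ we have $\beta(x_\mu,Pv)=\tr(Pp_\mu)\,\beta(x_\mu,v)$. So $\beta(x_\mu,\cdot)$ vanishes on every simple summand other than $\ff x_\mu$. Also
\[
\beta(x_\mu,x_\mu)=\beta(x_{\nu_1}x_{\nu_2},x_\mu)=\beta(x_{\nu_1},x_{\nu_2}x_\mu)=0 .
\]
Thus the ideal $\{u\mid\beta(u,A)=0\}$ contains $x_\mu$. As $A$ is simple, $\beta=0$.
\end{proof}

\end{document}
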